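\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Exa}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{exa}{\begin{Exa}\rm}{\end{Exa}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
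\begin{document}
\begin{center}
{\Large\bf Completeness of direct limit groups\\[2mm]
beyond strict sequences and large product sets}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Let $G$ be the direct limit of a sequence $G_1\sub G_2\sub\cdots$ in the
category of topological groups. Gl\"ockner proved that $G$ is complete if the
sequence is strict, each $G_n$ is complete, and all product sets
$P=\bigcup_n V_1\cdots V_n$ are identity neighbourhoods.
We remove strictness: $G$ is complete if and only if the closure of each $G_n$
is complete. For first countable steps (or separable~$G$), this remains true
if only the sets $P^{-1}P$ are identity neighbourhoods.
Examples show that the countability assumption cannot be omitted,
and that no other word of length at least two in $P$ and $P^{-1}$ can take the
place of $P^{-1}P$. In particular, a strict direct limit of complete
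Fr\'echet-Lie groups can be incomplete. We also extend the Palamodov-Retakh
completeness theorem to non-abelian groups, and construct a regular Lie group
which is modelled on a complete (DF)-space but is incomplete,
even in its two-sided uniformity.
\end{abstract}
{\bf Classification:} 22A05 (primary); 22E65, 46A13, 46M40, 54E15\\[5mm]
{\Large\bf Introduction and statement of the main results}\\[4mm]
We study when a direct limit of topological groups inherits completeness from
its steps. Unless the two-sided uniformity is mentioned, a group is called
complete if all of its left Cauchy nets converge. No separation axiom is
imposed on topological groups.

Consider a \emph{direct sequence} $G_1\sub G_2\sub\cdots$ of topological
groups; thus the inclusion maps are continuous homomorphisms. The sequence is
\emph{strict} if they are topological embeddings. Its \emph{direct limit} is
the group $G=\bigcup_n G_n$, with the finest group topology for which all
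inclusion maps $G_n\to G$ are continuous. By a \emph{neighbourhood sequence},
we mean a sequence $V=(V_n)_{n\in\N}$ of symmetric identity neighbourhoods
$V_n\sub G_n$. We set
\[
P_n(V):=V_1\cdots V_n,\qquad B_n(V):=V_n\cdots V_1V_1\cdots V_n,
\]
\[
P(V):=\bigcup_{n\in\N}P_n(V),\qquad
B(V):=\bigcup_{n\in\N}B_n(V)=P(V)^{-1}P(V).
\]
As in \cite{JFA}, \emph{product sets are large} if each $P(V)$ is an identity
neighbourhood in~$G$. The sets $B(V)$ are the bamboo shoots of Tatsuuma,
Shimomura and Hirai~\cite{TSH}. We say that \emph{bamboo shoots are large} if
each $B(V)$ is an identity neighbourhood in~$G$. Equivalently, the
bamboo-shoot topology is a group topology \cite[Theorem~2.2]{BaR}.

Our point of departure is a theorem of Gl\"ockner \cite[Theorem~A]{Com}:
\emph{If the sequence is strict and product sets are large, then each $G_n$ is
topologically embedded in~$G$, and $G$ is complete whenever all $G_n$ are
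complete.} The abelian case was also treated by Gabriyelyan
\cite[Proposition~2.9]{Gab}. Non-strict sequences have been studied for
locally convex spaces (\cite{Rai}, \cite{Ret}, \cite{Pal}, \cite{Wen}) and
under compactness assumptions (\cite{HaM}, \cite{Kom}).
Our first result dispenses with strictness and, for first countable steps,
weakens the hypothesis on product sets.\\[4mm]
{\bf Theorem A.}
\emph{Let $G$ be the direct limit of an arbitrary direct sequence
$G_1\sub G_2\sub\cdots$ of topological groups. Assume one of the following:}
\begin{itemize}
\item[(i)] \emph{Product sets are large.}
\item[(ii)] \emph{Bamboo shoots are large and each $G_n$ is first countable.}
\item[(iii)] \emph{Bamboo shoots are large and $G$ is separable.}
\end{itemize}
\emph{Then the following conditions are equivalent:}
\begin{itemize}
\item[(a)] \emph{$G$ is complete.}
\item[(b)] \emph{The closure of each $G_n$ in $G$ is complete.}
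\item[(c)] \emph{For some neighbourhood sequence $V$, the closure of
$B_n(V)^2$ in $G$ is complete for each $n\in\N$.}
\end{itemize}
\emph{In particular, $G$ is complete if each $G_n$ is complete and
topologically embedded in~$G$.}\\[4mm]
Case (i) rests on the diagonal argument of Bourbaki
\cite[Ch.\,II, \S4, no.\,6]{TVS} in the form used in~\cite{Com}; it is a group
version of a theorem of Ra\u{\i}kov~\cite{Rai}. For bamboo shoots, that
argument does not suffice, as small factors become trapped between large ones.
Lemma~\ref{good} overcomes this difficulty. Case (ii) covers, for instance,
all towers of metrizable groups which are bi-balanced in the sense of Banakh
and Repov\v{s} (see \cite[Theorem~5.2]{BaR}). It does not reduce to (i), even
for strict sequences of complete Polish groups (Example~\ref{proper}).

To obtain a criterion in terms of the given topologies, we say that a direct
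sequence satisfies \emph{condition} (M) if there is a neighbourhood sequence
$V$ with the following property: For each $n$, there is $m(n)\geq n$ such that
all $G_k$ with $k\geq m(n)$ induce the same topology on $B_n(V)^4$.
This is modelled on Retakh's condition for locally convex
spaces~\cite{Ret}.\\[4mm]
{\bf Theorem B.}
\emph{Let $G$ be the direct limit of a direct sequence which satisfies
{\rm (M)}, with $V$ and $m(n)$ as before. Assume that product sets are large.}
\begin{itemize}
\item[(a)] \emph{$G$ and $G_{m(n)}$ induce the same left uniformity on
$B_n(V)^2$.}
\item[(b)] \emph{If each $G_n$ is complete, then $G$ is complete.}
\end{itemize}
Gl\"ockner's theorem is the case $V_n=G_n$, $m(n)=n$. Compact $V_n$ yield the
known completeness of direct limits of locally compact groups, and absolutely
convex $V_n$ yield the completeness theorem of Palamodov and Retakh.
An application to non-strict unions of Fr\'echet-Lie groups is given in
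Proposition~\ref{lie}.

One would like to know that \emph{every} strict direct limit of complete
groups is complete. This is false, and the examples show that the hypotheses
above are sharp in several respects.\\[4mm]
{\bf Theorem C.}
\emph{For each of the following properties, there is a strict direct sequence
of complete Hausdorff groups $G_n$ with this property, whose direct limit $G$
is Hausdorff and incomplete, even in its two-sided uniformity.}
\begin{itemize}
\item[(a)] \emph{Each $G_n$ is a Fr\'echet-Lie group and topologically
embedded in~$G$, the group $G$ is separable and metrizable, and $PP$,
$PP^{-1}$ and $P^{-1}P^{-1}$ are identity neighbourhoods for each product set
$P=P(V)$.}
\item[(b)] \emph{Bamboo shoots are large and each $G_n$ is topologically
embedded in~$G$.}
\item[(c)] \emph{Bamboo shoots are large and each $G_n$ is Polish.}
\end{itemize}
Every non-empty word in $P$ and $P^{-1}$ other than $P$, $P^{-1}$ and
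$P^{-1}P$ contains one of the three words in~(a). Hence Theorem~A uses the
weakest hypothesis of this form which can work. By (b), the countability
assumptions in Theorem~A cannot be omitted. By (c), product sets cannot be
replaced with bamboo shoots in Theorem~B.\\[3mm]
{\bf Lie groups with complete modelling spaces.}
The work \cite{Com} was motivated by Neeb's question whether a Lie group must
be complete if its modelling space is complete \cite[Problem~II.9]{Nee}.
This holds for Banach spaces and for Silva spaces (see \cite{Kom}).
As a Lie group with a complete modelling space need not be regular~\cite{HaS},
it is natural to ask the question for regular Lie groups. The answer is
negative even then.\\[4mm]
{\bf Theorem D.}
\emph{There is a regular, metabelian Lie group which is diffeomorphic to a
complete {\rm (DF)}-space and is incomplete in its two-sided uniformity
$($hence also in its left uniformity$)$.}\\[4mm]
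One question is left open. We do not know whether the hypothesis on bamboo
shoots can be omitted for Lie groups with a direct limit chart (as in
Proposition~\ref{lie}), even if the sequence is strict.

\section{Preliminaries and notation}
Throughout, $\N=\{1,2,\ldots\}$. For a subset $S$ of a group, $S^k$ is the set
of products of $k$ elements of~$S$. Lie groups are modelled on Hausdorff
locally convex spaces, with smooth maps as in \cite{GaN} and \cite{Nee}.
A Lie group $G$ is \emph{regular} if each smooth curve
$\xi\colon[0,1]\to L(G)$ is the left logarithmic derivative of a smooth curve
$\eta$ in $G$ with $\eta(0)=e$, and $\xi\mto\eta(1)$ is smooth.

Two standard facts will be used (see \cite{RaD}). Closed subgroups, direct
products and topological semidirect products of complete groups are complete.
A non-closed subgroup of a Hausdorff group is incomplete in its two-sided
uniformity.
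\begin{numba}\label{recog}
Let $\cO$ be a group topology on $G=\bigcup_nG_n$ which makes the inclusion
maps continuous, and $U$ be an identity neighbourhood for~$\cO$. Choose
symmetric identity neighbourhoods $O_0,O_1,\ldots$ with $O_0^2\sub U$ and
$O_k^2\sub O_{k-1}$. For $V_k:=G_k\cap O_k$, we get $P(V)\sub O_0$. Thus $U$
contains $B(V)$ and $P(V)^2$.

This applies, in particular, to the direct limit topology. Hence $\cO$ is the
direct limit topology as soon as all $B(V)$, or all $P(V)^2$, are identity
neighbourhoods for~$\cO$.
\end{numba}
We say that a net $(x_\alpha)$ in a topological group $G$ \emph{approaches} a
subset $S\sub G$ if, for each identity neighbourhood $W\sub G$, we have
$x_\alpha\in SW$ eventually. Part (a) of the next lemma is a variant of
\cite[Lemma~2.1]{Com}.
\begin{la}\label{approach}
Let $(x_\alpha)$ be a left Cauchy net in $G$, and $S\sub G$.
\begin{itemize}
\item[\rm(a)] If $(x_\alpha)$ approaches $S$ and each left Cauchy net in $S$
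converges in~$G$, then $(x_\alpha)$ converges.
\item[\rm(b)] If $(x_\alpha)$ does not approach $S$, then there is an identity
neighbourhood $W$ such that $x_\alpha\notin WSW$ eventually.
\end{itemize}
\end{la}
\begin{proof}
(a) The pairs $a=(\alpha,W)$ with $x_\alpha\in SW$ form a directed set, the
identity neighbourhoods $W$ being ordered by reverse inclusion. Write
$x_\alpha=y_aw_a$ with $y_a\in S$ and $w_a\in W$. Then $w_a\to e$. Since
$y_b^{-1}y_a=w_bx_\beta^{-1}x_\alpha w_a^{-1}$ for $b=(\beta,W')$, the net
$(y_a)$ is left Cauchy and hence convergent. So the Cauchy net $(x_\alpha)$
has the convergent subnet $(y_aw_a)$.

(b) There is a symmetric identity neighbourhood $Q$ such that
$x_\gamma\notin SQ^3$ for cofinally many~$\gamma$. Choose such a $\gamma$ with
$x_\alpha\in x_\gamma Q$ for all $\alpha\geq\gamma$, and let
$W:=Q\cap x_\gamma Qx_\gamma^{-1}$. For $\alpha\geq\gamma$, we have
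$Wx_\alpha W\sub x_\gamma Q^3$, and the latter set does not meet~$S$.
As $W$ is symmetric, $x_\alpha\notin WSW$.
\end{proof}

\section{Completeness of general direct limits}
This section contains the proof of Theorem~A. We let $G$ be the direct limit
of a direct sequence $G_1\sub G_2\sub\cdots$.
Inclusions like the following also occur in \cite{Com} and in the proof of
\cite[Theorem~2.8]{Gab}.
\begin{la}\label{inter}
Let $V$ be a neighbourhood sequence and $W_1,W_2,\ldots$ be identity
neighbourhoods in~$G$.
\begin{itemize}
\item[\rm(a)] If product sets are large, then $\bigcap_kP_k(V)W_k$ is an
identity neighbourhood.
\item[\rm(b)] If bamboo shoots are large, then $\bigcap_kW_kB_k(V)W_k$ is an
identity neighbourhood.
\end{itemize}
\end{la}
\begin{proof}
Choose symmetric identity neighbourhoods $O_k\sub W_k$ in $G$ with
$O_{k+1}^2\sub O_k$, and let $V_k':=V_k\cap O_k$. Then
$V'_{k+1}\cdots V_n'\sub O_k$ for all $n>k$. Hence $P(V')\sub P_k(V)O_k$ and
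$B(V')\sub O_kB_k(V)O_k$, for each~$k$.
\end{proof}
The next lemma moves a small factor from the middle of a product to its ends.
It is essential that $k$ does not depend on~$W$.
\begin{la}\label{good}
Assume that bamboo shoots are large and each $G_n$ is first countable.
For each neighbourhood sequence $V$, there is a neighbourhood sequence $U$
such that each of the sets $N=B_n(U)$ has the following property:
\begin{itemize}
\item[$(*)$] There is $k\in\N$ such that, for each identity neighbourhood
$W\sub G$, there is an identity neighbourhood $W'\sub G$ with
$NW'N\sub WB_k(V)W$.
\end{itemize}
\end{la}
\begin{proof}
Fix a countable basis of symmetric identity neighbourhoods in each $G_n$.
Call $U$ \emph{basic} if all $U_n$ belong to these bases, and call the sets
$B_n(U)$ with basic $U$ \emph{segments}. As $B_n(U)$ only depends on
$U_1,\ldots,U_n$, there are just countably many segments.

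List the segments which violate $(*)$ as $(N_k)_{k\in I}$, with $I\sub\N$.
For $k\in I$, there is an identity neighbourhood $W_k\sub G$ such that
\begin{equation}\label{bad}
N_kW'N_k\not\sub W_kB_k(V)W_k
\quad\mbox{for all identity neighbourhoods $W'\sub G$.}
\end{equation}
Let $W_k:=G$ for $k\notin I$. By Lemma~\ref{inter}\,(b), there is an identity
neighbourhood $Q\sub G$ with $Q^3\sub\bigcap_kW_kB_k(V)W_k$. Taking $W'=Q$ in
(\ref{bad}), we see that $Q$ contains no $N_k$. By \ref{recog}, there is a
basic $U$ with $B(U)\sub Q$. Then each $B_n(U)$ satisfies~$(*)$.
\end{proof}
\begin{prop}\label{local}
Assume {\rm (i)}, {\rm (ii)} or {\rm (iii)} from Theorem~{\rm A}. Let $V$ be a
neighbourhood sequence and $(x_\alpha)$ be a left Cauchy net in~$G$. Then
$(gx_\alpha)$ approaches $B_n(V)^2$ for some $g\in G$ and $n\in\N$.
\end{prop}
\begin{proof}
Suppose not. Write $P_n:=P_n(V)$ and $B_n:=B_n(V)$. Then no left translate of
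the net approaches $P_n^2$ or $B_n$, as these are subsets of $B_n^2$.
Left translates of $(x_\alpha)$ are again left Cauchy nets.

Case (i). After passing to a tail and translating, we have $x_\alpha\in P(V)$
for all~$\alpha$. Lemma~\ref{approach}\,(b) provides, for each $n$, an
identity neighbourhood $W_n$ such that $x_\alpha\notin P_n^2W_n$ eventually.
By Lemma~\ref{inter}\,(a), there is $\gamma$ with
$x_\gamma^{-1}x_\alpha\in\bigcap_kP_kW_k$ for all $\alpha\geq\gamma$.
Pick $n$ with $x_\gamma\in P_n$. Then $x_\alpha\in P_n^2W_n$ for all
$\alpha\geq\gamma$, a contradiction.

Case (ii). Let $U$ be as in Lemma~\ref{good}. Write $N_n:=B_n(U)$, and let
$k(n)$ be an index as in $(*)$ for $N_n$. After passing to a tail and
translating, we have $x_\alpha\in B(U)$ for all~$\alpha$. By
Lemma~\ref{approach}\,(b), there are identity neighbourhoods $W_n$ such that,
for each~$n$,
\begin{equation}\label{away}
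x_\alpha\notin W_nB_{k(n)}W_nW_n\quad\mbox{eventually.}
\end{equation}
Using $(*)$, choose identity neighbourhoods $W_n'\sub W_n$ with
$N_nW_n'N_n\sub W_nB_{k(n)}W_n$. By Lemma~\ref{inter}\,(b), applied to $U$,
there is $\gamma$ with $x_\gamma^{-1}x_\alpha\in\bigcap_lW_l'N_lW_l'$ for all
$\alpha\geq\gamma$. Pick $n$ with $x_\gamma\in N_n$. Then
\[
x_\alpha\in N_nW_n'N_nW_n'\sub W_nB_{k(n)}W_nW_n
\quad\mbox{for all $\alpha\geq\gamma$,}
\]
contrary to (\ref{away}).

Case (iii). Let $\{g_k\colon k\in\N\}$ be dense in~$G$. For each $k$, choose
$W_k$ such that $g_k^{-1}x_\alpha\notin W_kB_kW_k$ eventually. By
Lemma~\ref{inter}\,(b), there is a symmetric identity neighbourhood $Q$ with
$Q^2\sub\bigcap_kW_kB_kW_k$. Choose $\gamma$ with $x_\alpha\in x_\gamma Q$ for
all $\alpha\geq\gamma$, and $k$ with $g_k\in x_\gamma Q$. Then
$g_k^{-1}x_\alpha\in Q^2\sub W_kB_kW_k$ for all $\alpha\geq\gamma$,
a contradiction.
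\end{proof}
\noindent
{\bf Proof of Theorem~A.}
Closed subsets of complete uniform spaces are complete, whence (a) implies (b)
and (b) implies~(c). If (c) holds, then each left Cauchy net has a convergent
left translate, by Proposition~\ref{local} and Lemma~\ref{approach}\,(a).
Thus (a) holds. The final assertion follows because the closure of a complete
subset is complete.\Punkt

\section{Completeness under Retakh's condition}
{\bf Proof of Theorem~B.}
(a) Fix $n$. Choose $n=n_1<n_2<\cdots$ with $n_{k+1}\geq m(n_k)$, and
abbreviate $H_k:=G_{n_k}$ and $A_k:=B_{n_k}(V)^4$. For $k\geq2$, the groups
$H_k$ and $H_{k+1}$ induce the same topology on $A_{k-1}$, and
\begin{equation}\label{grow}
V_{n_k}A_{k-1}\sub A_k.
\end{equation}
Let $W_2$ be any identity neighbourhood in~$H_2$. Recursively, we find
identity neighbourhoods $W_{k+1}\sub H_{k+1}$ for $k\geq 2$ such that
\begin{equation}\label{descend}
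A_{k-1}\cap W_{k+1}^2\sub W_k.
\end{equation}
Then $U_k:=V_{n_k}\cap W_{k+1}$ is an identity neighbourhood in $H_k$.
The set $U:=\bigcup_{N\geq2}U_2\cdots U_N$ contains a product set $P(V')$:
choose the $V_j'$ so small that $V'_1\cdots V'_{n_2}\sub U_2$ and
$V'_{n_{k-1}+1}\cdots V'_{n_k}\sub U_k$ for $k\geq3$. Hence $U$ is an identity
neighbourhood in~$G$.

We show that $A_1\cap U\sub W_2$. Let $x=u_2\cdots u_N\in A_1$ with
$u_k\in U_k$. Set $t_k:=u_k\cdots u_N$ and $t_{N+1}:=e$. Since $t_2=x$ and
$t_{k+1}=u_k^{-1}t_k$, we deduce from (\ref{grow}) that $t_k\in A_{k-1}$ for
all~$k$. If $t_{k+1}\in W_{k+1}$, then
$t_k=u_kt_{k+1}\in A_{k-1}\cap W_{k+1}^2\sub W_k$, by (\ref{descend}).
Descending induction gives $x=t_2\in W_2$.

Thus $G$ induces the same neighbourhoods of $e$ on $A_1=B_n(V)^4$ as $H_2$,
and hence as $G_{m(n)}$. Since $y^{-1}z\in A_1$ for all $y,z\in B_n(V)^2$,
assertion (a) follows.

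(b) By (a), each left Cauchy net of $G$ in $B_n(V)^2$ converges in $G_{m(n)}$
and hence in~$G$. Now apply Proposition~\ref{local} and
Lemma~\ref{approach}\,(a).\Punkt
\begin{rem}
Theorems A and B also hold if completeness refers to the two-sided uniformity
throughout. Indeed, products of two-sided Cauchy nets are two-sided Cauchy
nets. So Lemma~\ref{approach}\,(a) carries over, because
$y_a=x_\alpha w_a^{-1}$. As $B_n(V)^2$ is symmetric, Theorem~B\,(a) holds for
the right uniformity as well.
\end{rem}
\begin{numba}\label{wen}
Let $E=\bigcup_nE_n$ be a Hausdorff locally convex direct limit of Fr\'echet
spaces. It is \emph{sequentially retractive} if each null sequence in $E$ is a
null sequence in some $E_n$. By a theorem of Wengenroth~\cite{Wen}, there then
exist absolutely convex $0$-neighbourhoods $U_n\sub E_n$ with
$U_1\sub U_2\sub\cdots$ such that, for each $n$, all $E_k$ with sufficiently
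large $k$ induce the same topology on~$U_n$.

Let $G=\bigcup_nG_n$ be a Lie group modelled on $E$ which is the union of a
direct sequence of Lie groups $G_n$ modelled on $E_n$. A \emph{direct limit
chart} (cf.\ \cite{JFA}) is a chart $\phi\colon D\to\phi(D)\sub E$ of $G$ with
$\phi(e)=0$ which restricts to a chart $D\cap G_n\to\phi(D)\cap E_n$ of $G_n$
for each~$n$.
\end{numba}
\begin{prop}\label{lie}
Let $G=\bigcup_nG_n$ be a Lie group with a direct limit chart, such that each
$G_n$ is a complete Fr\'echet-Lie group and $E$ is sequentially retractive.
If all bamboo shoots are identity neighbourhoods in~$G$, then $G$ is complete.
\end{prop}
\begin{proof}
By \ref{recog}, $G$ is the direct limit topological group. The same holds for
$(E,+)$, in which product sets are large. Take $U_n$ as in \ref{wen}.
Theorem~B\,(a) applies to $E$ with $V_n:=U_n$. So for each $k$, there is $m$
such that $E$ and $E_m$ induce the same uniformity on $U_k$. As $E_m$ is
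complete, the closure $K_k$ of $U_k$ in $E$ lies in $E_m$, and $E$ and $E_m$
induce the same topology on $K_k$.

We use the terminology from the proof of Lemma~\ref{good}. List as
$(N_k)_{k\in I}$ the segments $N$ such that $N^4\sub D$ and $\phi(N^4)$ is
contained in none of $K_1,K_2,\ldots$. For $k\in I$, choose a
$0$-neighbourhood $W_k\sub E$ with $\phi(N_k^4)\not\sub U_k+W_k$; let $W_k:=E$
otherwise. By Lemma~\ref{inter}\,(a), applied to $(2^{-k}U_k)_{k\in\N}$, the
set $O:=\bigcap_k(U_k+W_k)$ is a $0$-neighbourhood. Choose a basic $V$ with
$B(V)^4\sub\phi^{-1}(O)$. Then no $B_n(V)$ is on our list, so that
$\phi(B_n(V)^4)$ lies in some $K_k$. Hence $G$ and some $G_m$ induce the same
topology on $B_n(V)^4$, and left Cauchy nets in $B_n(V)^2$ converge.
We conclude with Proposition~\ref{local} and Lemma~\ref{approach}\,(a).
\end{proof}

\section{Incomplete strict direct limits}
We write $\delta_k$ for the $k$th standard unit vector of a sequence
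space.\\[3mm]
{\bf Proof of Theorem~C\,(a).}
Let $A=\R\rtimes\R$, with $(b,a)(b',a')=(b+e^ab',a+a')$. In
$A^\N=\R^\N\rtimes\R^\N$, consider the closed subgroups
\[
G_n:=\{(b,a)\colon b_k=0\mbox{ for all $k>n$}\}\cong A^n\times\R^\N.
\]
These are complete Fr\'echet-Lie groups. Their union $G$ is a proper dense
subgroup of $A^\N$. In the induced topology $\cO$, it is therefore separable,
metrizable and incomplete in its two-sided uniformity.

Let $V$ be a neighbourhood sequence and $P:=P(V)$. There are $N\in\N$ and
$\ve>0$ such that
\[
O:=\{(b,a)\in G\colon |b_k|,|a_k|<\ve\mbox{ for all $k\leq N$}\}
\]
satisfies $O\cap G_1\sub V_1$, and $(s\delta_k,0)\in V_k$ for $k\leq N$ and
$|s|<\ve$. Given $(b,a)\in O\cap G_n$, choose $t\in\R^\N$ with $t_k=0$ for
$k\leq N$, and $t_k$ so large for $k>N$ that
$v_k:=(e^{-t_k}b_k\delta_k,0)\in V_k$ for all~$k$. Then
\[
(b,a)=(b_1\delta_1,t)\,v_2\cdots v_n\,(0,a-t)\in PV_1.
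\]
Thus $O\sub PV_1\sub PP\cap PP^{-1}$ and $O^{-1}\sub P^{-1}P^{-1}$.
By \ref{recog}, $\cO$ is the direct limit topology.\Punkt
The next construction serves two purposes.
\begin{numba}\label{matrices}
Let $\F_2\sub\F_4$ be the fields with two and four elements. Let $\Pi$ be the
additive group of all matrices $x=(x_{k,i})_{k,i\in\N}$ over $\F_4$ whose rows
$x_k$ have finite support. Let $H_n$ be the group of all matrices with entries
in $\F_4^\times$ such that $h_{k,i}=1$ for $k>n$, under entrywise
multiplication. Then $H:=\bigcup_nH_n$ acts on $\Pi$ entrywise, and we form
$L:=\Pi\rtimes H$. For $N\in\N$ and $j\in\N^\N$, let $O(N,j)$ be the subgroup
of all $(x,h)\in L$ such that
\[
x_k=0\;\mbox{ for $k\leq N$,}\qquad
x_{k,i}\in\F_2\;\mbox{ and }\;h_{k,i}=1\;\mbox{ whenever $i\leq j_k$.}
\]
An element $h\in H_n$ normalizes $O(N,j)$ if $N\geq n$. An element $x\in\Pi$
normalizes it if each row $x_k$ is supported in $\{1,\ldots,j_k\}$. Hence the
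$O(N,j)$ form a basis of identity neighbourhoods for a Hausdorff group
topology on~$L$.

Each $H_n$ is compact. A Cauchy net in $\Pi$ is eventually constant in each
row. It converges to its rowwise limit, since the subgroups $\Pi\cap O(N,j)$
are closed under rowwise limits. Hence $\Pi$ and $L_n:=\Pi\rtimes H_n$ are
complete.
\end{numba}
\begin{la}\label{factor}
Let $O_1,O_2,\ldots$ be identity neighbourhoods in~$L$. There is an identity
neighbourhood $O\sub L$ such that, for all $n$, each $(x,h)\in O\cap L_n$ is a
product
\[
(x,h)=s^{(n)}\cdots s^{(2)}\,y\,t^{(1)}\cdots t^{(n)}
\]
with $s^{(k)},t^{(k)}\in H_k\cap O_k$ and $y\in\Pi\cap O_1$, where $y_k$ has
entries in $\F_2$ for $k\leq n$, and $y_k=x_k$ for $k>n$.
\end{la}
\begin{proof}
We may assume that $O_k=O(N^k,j^k)$. Let $O:=O(N^1,j)$ with
$j_k:=\max\{j^1_k,j^k_k\}$. Given $(x,h)\in O\cap L_n$, define $s\in H_n$ by
$s_{k,i}:=x_{k,i}$ if $k\leq n$ and $x_{k,i}\notin\F_2$, and $s_{k,i}:=1$
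otherwise. With $y:=s^{-1}x$ and $t:=s^{-1}h$, we have
$(x,h)=(0,s)(y,1)(0,t)$. Let $s^{(k)}$ have the same $k$th row as $s$ and all
other entries $1$, and define $t^{(k)}$ likewise. Since
$s_{k,i}=t_{k,i}=1$ for $i\leq j_k$, these elements lie in $O_k$.
Finally, $s^{(1)}=1$ because $x_1=0$.
\end{proof}
\begin{exa}\label{proper}
Let $G_n$ be the closed subgroup of all $(x,h)\in L_n$ such that $x_k$ has
entries in $\F_2$ for $k>n$. It is complete. It is also Polish, being
homeomorphic to the product of $H_n$ and a sequence of countable discrete
spaces. Give $G:=\bigcup_nG_n$ the topology induced by~$L$. For
$(x,h)\in O\cap G_n$, the element $y$ in Lemma~\ref{factor} lies in $G_1$.
Hence all bamboo shoots are identity neighbourhoods, and $G$ is the direct
limit by \ref{recog}. Theorem~A shows that $G$ is complete.

However, product sets are not large. Fix $j$ and let $V_n:=G_n\cap O(n,j)$.
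For $(x,h)\in V_n$, the matrix $x$ has entries in $\F_2$ and is fixed by
$H_n$. So the $\Pi$-component of each element of $P(V)$ has entries in $\F_2$,
which is not the case for any identity neighbourhood of~$G$.
In particular, Gabriyelyan's condition (GC), which forces product sets to be
large, fails here (cf.\ the question after \cite[Proposition~2.2]{Gab}).
\end{exa}
{\bf Proof of Theorem~C\,(b).}
For a finitely supported row $r$, let $\tau(r)\in\F_4/\F_2\cong\F_2$ be the
class of the sum of its entries. Give $\Delta:=\F_2^\N$ the discrete topology.
Then
\[
G_n:=\{(x,h,d)\in L_n\times\Delta\colon d_k=\tau(x_k)\mbox{ for all $k>n$}\}
\]
is a closed subgroup of $L_n\times\Delta$ and hence complete. Give
$G:=\bigcup_nG_n$ the topology induced by $L\times\Delta$. If $(x,h,0)\in G_n$
and $(x,h)\in O$, then $y$ from Lemma~\ref{factor} satisfies $\tau(y_k)=0$ for
all~$k$, so that $(y,1,0)\in G_1$. As before, we deduce that $G$ is the direct
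limit and bamboo shoots are large.

Let $d:=(1,1,\ldots)$. Then $(0,1,d)\notin G$. Fix
$\zeta\in\F_4\setminus\F_2$. Given $N$ and $j$, let $x_k:=0$ for $k\leq N$ and
$x_k:=\zeta\delta_{j_k+1}$ for $k>N$. Then $(x,1)\in O(N,j)$ and
$(x,1,d)\in G_N$. Thus $(0,1,d)$ is in the closure of~$G$, and $G$ is not
closed in $L\times\Delta$.\Punkt
\noindent
{\bf Proof of Theorem~C\,(c).}
Let $X$ be the group of all matrices over $\F_2$ with finitely supported rows.
We topologize it as the countable power of the discrete group $\F_2^{(\N)}$.
The subgroups $Y_N$ of matrices whose first $N$ rows vanish form a basis of
$0$-neighbourhoods. The compact group $K_n:=\GL_n(\F_2)^\N$ acts continuously
on $X$, the $i$th component of $h\in K_n$ acting on the first $n$ entries of
the $i$th column. The groups $G_n:=X\rtimes K_n$ form a strict direct sequence
of complete Polish groups.

Let $K$ be the direct limit of the $K_n$. As the $K_n$ are compact, product
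sets are large in $K$ (see \cite{TSH} and the introduction of \cite{Com}).
Each component $h\mto h_i$ is a continuous homomorphism from $K$ to the
discrete group $\bigcup_n\GL_n(\F_2)$. Hence $K$ acts continuously on $X'$,
the group $X$ with the topology of entrywise convergence. So
$G:=X'\rtimes K$ is a Hausdorff group, and the inclusion maps $G_n\to G$ are
continuous. The closed subgroup $X'$ of $G$ is a proper dense subgroup of
$\F_2^{\N\times\N}$. Thus $G$ is incomplete in its two-sided uniformity.

By \ref{recog}, it remains to see that each $B(V)$ is an identity
neighbourhood in~$G$. Choose $N$ with $Y_N\sub V_1$, and $j\in\N$ such that
\[
S:=\{h\in K_{N+1}\colon h_i=1\mbox{ for $i\leq j$}\}\sub V_{N+1}.
\]
Let $Z$ be the open subgroup of all $x\in X'$ with $x_{k,i}=0$ for $k\leq N$
and $i\leq j$. Since $\GL_{N+1}(\F_2)$ is transitive on the non-zero vectors,
each $x\in Z$ can be moved into $Y_N$ by an element of~$S$. Hence
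$Z\sub V_{N+1}V_1V_{N+1}$. Moreover,
$Q:=\bigcup_{n\geq N+2}(V_{N+2}\cap K)\cdots(V_n\cap K)$ contains a product
set of~$K$. So $ZQ$ is an identity neighbourhood in $G$, and
$ZQ\sub B(V)$.\Punkt

\section{An incomplete regular Lie group}
We now prove Theorem~D. The Lie algebra will be cut out by a condition
involving a function~$c$, and the group by the same condition involving
$e^{ic}-1$. The second condition does not distinguish between $c=0$ and
$c=2\pi$, and this produces the missing limit.
\begin{numba}
Let $\Omega$ be the space of countable ordinals, with the order topology.
Recall that each continuous function $\Omega\to\C$ is bounded and eventually
constant. Let $C:=C(\Omega,\R)$, and let $F$ be the space of all bounded maps
$\Omega\to\ell^2(\N,\C)$. We give $C$, $C(\Omega,\C)$ and $F$ the topologies
defined by the suprema $\|.\|_\beta$ over the sets $[0,\beta]$, for
$\beta\in\Omega$. These spaces are the projective limits of the corresponding
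Banach spaces of functions on $[0,\beta]$. Hence they are complete, and
smoothness of a map into one of them can be checked after restriction to each
$[0,\beta]$. In particular, pointwise multiplication is smooth, and so is
$c\mto\psi\circ c$ for each smooth $\psi\colon\R\to\C$. Let $X\sub C$ be the
subspace of functions which are eventually~$0$.

The classical construction of an Aronszajn tree provides injections
$\iota_\beta\colon[0,\beta]\to\N$ for $\beta\in\Omega$ such that, for
$\beta\leq\gamma$, the maps $\iota_\beta$ and $\iota_\gamma|_{[0,\beta]}$
differ at only finitely many points (see the proof of
\cite[Theorem~II.5.9]{Kun}). Define $a_\beta\in F$ by
$a_\beta(\alpha):=\delta_{\iota_\beta(\alpha)}$ for $\alpha\leq\beta$, and
$a_\beta(\alpha):=0$ otherwise. For $v\in F$ and $f\in C(\Omega,\C)$, write
$v\sim f$ if
\[
\{\alpha\leq\beta\colon\|v(\alpha)-f(\alpha)a_\beta(\alpha)\|\geq\ve\}
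\quad\mbox{is finite for all $\beta\in\Omega$ and $\ve>0$.}
\]
The pairs $(f,v)$ with $v\sim f$ form a closed $C(\Omega,\C)$-submodule of
$C(\Omega,\C)\times F$.
\end{numba}
\begin{la}\label{model}
$E:=\{(c,v)\in C\times F\colon v\sim ic\}$ is a complete {\rm (DF)}-space,
and $E\sub X\times F$.
\end{la}
\begin{proof}
Being closed in $C\times F$, the space $E$ is complete. If
$E\not\sub X\times F$, then a rescaling gives $v\sim f$ with $f$
eventually~$1$. As $\ell^2$ is separable, there is a countably infinite set
$I\sub f^{-1}(\{1\})$ such that $v(I)$ has diameter $<\frac12$. Let
$\beta:=\sup I$. There are two distinct points of $I$ at which
$\|v-a_\beta\|<\frac14$. The values of $a_\beta$ at these points have distance
$<1$, although they are orthonormal. This is absurd.

Let $K$ be the unit ball of $E$ for the supremum norm over~$\Omega$. If a set
is unbounded in this norm, then countably many ordinals witness this, whence
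the set is unbounded in~$E$. So $(nK)_{n\in\N}$ is a fundamental sequence of
bounded sets. Let $U$ be a countable intersection of absolutely convex
$0$-neighbourhoods, such that $\ve K\sub U$ for some $\ve>0$. Then $U$
contains the kernel of some $\|.\|_\beta$. As $E$ is stable under
multiplication with the continuous function $1_{[0,\beta]}$, convexity shows
that $U$ contains each $x\in E$ with $\|x\|_\beta\leq\ve/2$.
Thus $E$ is a (DF)-space.
\end{proof}
The next proof combines a device from Rudin's proof of
paracompactness~\cite{Rud} with functions that locally depend on finitely many
coordinates, as familiar from Banach space theory (cf.\ \cite{Haj}).
\begin{la}\label{partition}
On the open set
$Y:=\{y\in C\colon y(0)<\frac12,\;\sup y>\frac34\}$, there is a locally finite
smooth partition of unity $(\theta_\beta)_{\beta\in\Omega}$ such that
$\theta_\beta(y)\not=0$ implies $y(\beta+1)>\frac12$.
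\end{la}
\begin{proof}
For $n\in\N$, let $\ve_n:=\frac{1}{16n}$. Given $\beta$, write
$[0,\beta]=\{\alpha_l\colon l\in\N\}$. Choose
$\frac12+\ve_n=r_1<r_2<\cdots$ with limit $r:=\frac12+2\ve_n$, and smooth
functions $\psi_l\colon\R\to[0,1]$ with $\psi_l(t)=1$ for $t\leq r_l$ and
$\psi_l(t)=0$ for $t\geq r_{l+1}$. Set
\[
b_{n,\beta}(y):=\prod_{l\in\N}\psi_l(y(\alpha_l)).
\]
If $\max_{[0,\beta]}y<r$, then all but finitely many factors equal $1$ on a
common neighbourhood of~$y$. Otherwise, one factor vanishes near~$y$.
So $b_{n,\beta}$ is smooth. Choose a smooth function
$\kappa_n\colon\R\to[0,1]$ with $\kappa_n(t)=0$ for $t\leq\frac12+3\ve_n$ and
$\kappa_n(t)=1$ for $t\geq\frac12+4\ve_n$, and let
$g_{n,\beta}(y):=b_{n,\beta}(y)\kappa_n(y(\beta+1))$. If
$g_{n,\beta}(y)\not=0$, then
\begin{equation}\label{jump}
\max_{[0,\beta]}y<{\textstyle\frac12}+2\ve_n\quad\mbox{and}\quad
y(\beta+1)>{\textstyle\frac12}+3\ve_n.
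\end{equation}
For given $n$ and $y$, this holds for at most one~$\beta$.

For fixed $n$, the family $(g_{n,\beta})_{\beta}$ is locally finite on~$Y$.
In fact, let $y_0\in Y$ and $y_0(\gamma)>\frac34$. If
$\|y-y_0\|_\gamma<\ve_n/4$, then (\ref{jump}) forces $\beta<\gamma$ and
$y_0(\beta+1)-y_0(\beta)>\ve_n/2$. Only finitely many $\beta$ satisfy this,
since otherwise $y_0$ would be discontinuous at the supremum of an increasing
sequence of them. Hence $g_n:=\sum_\beta g_{n,\beta}\colon Y\to[0,1]$ is
smooth.

For $y_0\in Y$, the least ordinal at which $y_0>\frac12$ is a successor
$\beta+1$, by continuity. For large $n$, we have $g_{n,\beta}=1$ near $y_0$,
and thus $g_n=1$ near $y_0$. Therefore the functions
$\theta_\beta:=\sum_ng_{n,\beta}\prod_{m<n}(1-g_m)$ have the required
properties.
\end{proof}
\begin{la}\label{section}
Let $\rho\colon\R\to\C$ be a smooth function which vanishes on $[-2,2]$. There
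is a smooth map $\sigma\colon X\to F$ such that $\sigma(c)\sim\rho\circ c$ for
all $c\in X$, and $\sigma(c)=0$ if $\sup|c|\leq2$.
\end{la}
\begin{proof}
Choose a smooth function $f\colon\R\to[0,1]$ with $f(0)=1$ and $f(t)=0$ for
$|t|\geq1$. For $\alpha\in\Omega$ and $c\in X$, the function
$T_\alpha(c):=(1-1_{[0,\alpha]})\cdot(f\circ c)$ is continuous, vanishes on
$[0,\alpha]$ and is eventually~$1$. Thus $T_\alpha\colon X\to Y$ is a smooth
map. Define
\[
\sigma(c)(\alpha):=\rho(c(\alpha))\sum_{\beta\in\Omega}
\theta_\beta(T_\alpha(c))\,a_\beta(\alpha).
\]
Then $\sigma(c)$ is bounded, and $\sigma(c)=0$ if $\sup|c|\leq2$. By
Lemma~\ref{partition}, we have $\theta_\beta(T_\alpha(c))=0$ unless
$\beta\geq\alpha$.

Fix $c_0\in X$ and $\gamma\in\Omega$. By compactness, $[0,\gamma]$ has a
partition into intervals $I_1,\ldots,I_l$ on each of which $c_0$ oscillates by
less than $\frac13$. Let $\alpha_j:=\min I_j$, and let $c\in X$ with
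$\|c-c_0\|_\gamma<\frac13$. If $\alpha\in I_j$ and $\rho(c(\alpha))\not=0$,
then $|c|>1$ on $I_j$. So $f\circ c$ vanishes on $I_j$, and
$T_\alpha(c)=T_{\alpha_j}(c)$. Consequently,
\begin{equation}\label{finitesum}
\sigma(c)=(\rho\circ c)\sum_{j=1}^l\sum_{\beta\in\Omega}
\theta_\beta(T_{\alpha_j}(c))\,1_{I_j}a_\beta\quad\mbox{on $[0,\gamma]$.}
\end{equation}
For $c$ near $c_0$, only $\beta$ in a fixed finite set $J$ contribute to
(\ref{finitesum}). Hence $\sigma$ is smooth. For $c=c_0$ and
$\alpha\leq\gamma$, we also obtain
\[
\sigma(c)(\alpha)-\rho(c(\alpha))a_\gamma(\alpha)=
\rho(c(\alpha))\sum_{\beta\in J,\;\beta\geq\alpha}
\theta_\beta(T_\alpha(c))\,\big(a_\beta(\alpha)-a_\gamma(\alpha)\big).
\]
By the choice of the $\iota_\beta$, this vanishes for all but finitely many
$\alpha\leq\gamma$. Thus $\sigma(c)\sim\rho\circ c$.
\end{proof}
\noindent
{\bf Proof of Theorem~D.}
The multiplication $(c,v)(c',v'):=(c+c',v+e^{ic}v')$ makes both $C\times F$
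and $X\times F$ metabelian Lie groups. The set
\[
G:=\{(c,v)\in X\times F\colon v\sim e^{ic}-1\}
\]
is a subgroup, since $(e^{ic}-1)+e^{ic}(e^{ic'}-1)=e^{i(c+c')}-1$ and
$-e^{-ic}(e^{ic}-1)=e^{-ic}-1$.

Choose a smooth function $\chi\colon\R\to[-3,3]$ with $\chi(t)=t$ for
$|t|\leq2$. Let
\[
\mu(t):=\int_0^1e^{is\chi(t)}\,ds\quad\mbox{and}\quad
\rho(t):=e^{it}-1-it\mu(t).
\]
Then $\mu$ has no zeros, $\mu(0)=1$, and $\rho$ vanishes on $[-2,2]$.
With $\sigma$ as in Lemma~\ref{section}, the map
\[
\Phi\colon X\times F\to X\times F,\quad
(c,v)\mto\big(c,(\mu\circ c)v+\sigma(c)\big)
\]
is a diffeomorphism, with inverse $(c,w)\mto(c,(w-\sigma(c))/(\mu\circ c))$.
We have $v\sim ic$ if and only if
\[
(\mu\circ c)v+\sigma(c)\;\sim\; ic\,(\mu\circ c)+\rho\circ c\;=\;e^{ic}-1.
\]
Thus $G=\Phi(E)$, where $E$ is the closed subspace from Lemma~\ref{model}.
So $G$ is a submanifold of $X\times F$, and hence a Lie group in the induced
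topology, diffeomorphic to~$E$. For each $c\in X$, we have $\sigma(tc)=0$ for
small $|t|$. Therefore $\Phi(0)=0$, $\Phi'(0)=\id$ and $L(G)=E$.

To prove regularity, let $\xi=(c,v)\colon[0,1]\to E$ be smooth. Set
\[
b(t):=\int_0^tc(s)\,ds,\qquad
\eta(t):=\Big(b(t),\int_0^te^{ib(s)}v(s)\,ds\Big).
\]
Then $b(t)\in X$, as $\int_0^t\xi(s)\,ds\in E$. The curve $\eta$ is smooth,
starts at the identity and has left logarithmic derivative~$\xi$. Since
$e^{ib(s)}v(s)\sim ic(s)e^{ib(s)}$ and $\sim$ defines a closed vector
subspace, integration shows that $\eta(t)\in G$. The first component of
$\eta(1)$ is a continuous linear function of~$\xi$. The second component,
restricted to $[0,\beta]$, is obtained from $\xi$ by continuous linear and
bilinear maps and the exponential function of the Banach algebra
$C([0,1]\times[0,\beta],\C)$. So $\xi\mto\eta(1)$ is smooth as a map to
$X\times F$, and hence as a map to~$G$.

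Finally, $(2\pi1_{[0,\beta]},0)\in G$ for each $\beta\in\Omega$. This net
converges in $C\times F$ to $(2\pi,0)$, which is not in~$G$. Thus $G$ is not
closed in the Hausdorff group $C\times F$, and so $G$ is incomplete in its
two-sided uniformity.\Punkt

\end{document}
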